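\documentclass[notitlepage,12pt,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\med}{med}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact detection of coherent structures from braids in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regions of a two-dimensional flow that retain their fluid can be located from a few float trajectories, by looking for loops that stay short while the floats braid around one another. Present methods either test exponentially many loops or assemble candidates by rules that carry no guarantee. We show that the search can be done exactly, over all loops, in time polynomial in both the number $n$ of trajectories and the number $m$ of crossings. From the braid we build a graph with $O(n+m)$ vertices. Every closed curve is represented by a closed walk that reproduces its length at every instant, and no walk is shorter than the curve it represents. Shortest-path computations then give the loop of least time-averaged length, the best loop with a few prescribed floats inside and outside, and the loop with the best isoperimetric ratio. When the non-growing loops are mutually disjoint, all of them are found.
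\end{abstract}

\maketitle

\section{Introduction}

Ocean eddies that carry their water with them, and the unmixed islands in a stirring device, are examples of coherent structures: regions that exchange little fluid with their surroundings. Most ways of locating them start from a velocity field, but often the only measurements are the paths of some floats. Thiffeault~\cite{Thiffeault} proposed to read such paths as a braid, and to let the braid stretch imaginary rubber bands whose shapes are stored in Dynnikov coordinates~\cite{Dynnikov}. The fastest stretching measures mixing. Allshouse and Thiffeault~\cite{AT} observed that the slowest stretching is also informative, since a loop that stays short marks the edge of a coherent structure.

Following one loop is easy, and the difficulty lies in choosing it. Two procedures are given in~\cite{AT}. The direct method tries the $3^{2n-4}-1$ nonzero coordinate vectors with entries in $\{-1,0,1\}$, so it takes exponential time and sees no other loop. The pair-loop method follows $O(n^2)$ loops around two floats each, and groups the floats that they entangle. Filippi \emph{et al.}~\cite{Filippi} simplified it by using straight pair-loops and linking the floats whose pair-loop grows slowly. Yeung, Cohen-Steiner and Desbrun~\cite{Yeung} replaced loops by eigenvectors of the Burau matrix. These faster methods succeed on examples. None is proved to return a least-stretched loop, and when they find nothing it does not follow that all loops grow.

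Exact algorithms from nearby fields do not close this gap. The Nielsen--Thurston type of a mapping class can be found in polynomial time~\cite{BellWebb}, even uniformly in the surface~\cite{Baroni}. That theory concerns curves which return exactly to themselves, and a coherent loop in an aperiodic flow need not do so. Shortest essential cycles~\cite{EW} and planar cuts of least quotient~\cite{PP} can be found in time polynomial in the size of a given graph. Here the graph would be the overlay of the measuring lines from all instants, which is exponentially large already for $(\sigma_1\sigma_2^{-1})^k$. Algorithms for compressed curves~\cite{ENtrace,Lackenby} avoid this growth when analysing curves that are given. Dubois~\cite{Dubois} avoids it for shortest paths on a surface with one piecewise Euclidean metric, but a sum of topological lengths over many instants is not such a metric.

In this paper we solve the optimization problem exactly. For any nonnegative weighting of the instants, we find a loop of least total length in time polynomial in $n$, $m$ and the number of digits in the weights. To our knowledge no such algorithm was known, even for the sum of the initial and final lengths. The method releases $O(n+m)$ fictitious particles, which we call \emph{markers}. We prove that any closed curve that does not simply circle a puncture can be strung through markers so that it is taut at all instants simultaneously. We then prove that only polynomially many connections between markers are ever needed. The search over loops thus becomes a search for short closed walks in one finite graph.

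The result is a theoretical guarantee. The polynomial has high degree, we report no implementation, and on large data sets the pair-loop methods should be expected to run faster.

Section~\ref{sec:tools} sets up the topology and states the two theorems. Section~\ref{sec:marker} constructs the graph in four steps. Section~\ref{sec:find} uses it to find optimal loops and invariant sets of floats, and Section~\ref{sec:con} discusses what remains open. An appendix collects the terminology.

\section{Loops, triangulations and trees}
\label{sec:tools}

\subsection{Loops and their cost}

Place $n\ge3$ punctures, the floats, on a horizontal line. Let $\Sigma$ be the punctured plane, regarded as a sphere with a further puncture $\infty$, and let $\Gamma$ be its fundamental group. The data are a word of $m\ge1$ braid generators $\sigma_i^{\pm1}$. We write $\beta_j$ for the homeomorphism of $\Sigma$ given by the first $j$ generators.

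A \emph{loop} is a simple closed curve, up to isotopy, that encloses at least one float. It is \emph{essential} if it encloses at least two floats but not all of them. We also need closed curves that cross themselves. Up to homotopy these are the conjugacy classes of $\Gamma$. A nontrivial class is \emph{peripheral} if it only winds around one puncture.

For an arc $e$ joining punctures, $i(\gamma,e)$ is the least number of times that a curve in the class $\gamma$ crosses $e$. For finitely many arcs, one representative attains all these minima at once. To obtain it, give $\Sigma$ a complete hyperbolic metric of finite area, make the arcs geodesic, and take the closed geodesic, or a curve along a short horocycle if $\gamma$ is peripheral. We call this representative \emph{taut}.

The floats cut the horizontal line into arcs $h_0,\dots,h_n$. As in~\cite{AT}, the length of a loop is $L(c)=\sum_k i(c,h_k)$. Given nonnegative integers $w_0,\dots,w_m$, not all zero, define the \emph{cost}
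\begin{equation}
W(c)=\sum_{j=0}^m w_j\,L(\beta_jc)
    =\sum_{j=0}^m\sum_{k=0}^n w_j\,i(c,\beta_j^{-1}h_k).
\label{eq:cost}
\end{equation}
Equal weights give the length summed over the whole record, and weights proportional to the durations between crossings give its time average, up to a constant factor. The direct method corresponds to using $w_m$ alone, with a restriction on the initial loop.

\subsection{Generators as flips}

Add to $h_0,\dots,h_n$ the upward and downward vertical rays from floats $2,\dots,n-1$. These $3n-3$ arcs form an ideal triangulation $T$ with $2n-2$ triangles. A loop is determined by its intersection numbers with them. The crossing numbers $\mu_i$ of~\cite{AT} are among these numbers, and each $\nu_i$ follows by flipping $h_i$, so the Dynnikov coordinates are immediate. Here a \emph{flip} removes an arc that borders two distinct triangles and inserts the other diagonal of the resulting quadrilateral. The intersection numbers of a loop with the two diagonals add up to the larger of the two sums over opposite sides.

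The triangulations $T$ and $\sigma_i^{\pm1}T$ agree outside the at most six triangles that touch floats $i$ and $i+1$. Only finitely many local pictures occur, and any two ideal triangulations of a marked surface are related by flips~\cite{Hatcher}. Each generator is therefore a bounded number of flips, which can be read from a fixed table. This converts the braid into a sequence
\[
T=T_0,\ T_1,\ \dots,\ T_M,\qquad M=O(m),
\]
in which consecutive triangulations differ by one flip and every $\beta_j^{-1}T$ appears. From now on, \emph{time} means the index $t\in\{0,\dots,M\}$. By~\eqref{eq:cost}, $W$ is a nonnegative combination of the numbers $i(\cdot,e)$ with $e\in T_t$.

\subsection{Trees and half-spaces}
\label{sec:trees}

Let $G_t$ be the graph dual to $T_t$, and $X_t$ its lift to the universal cover of $\Sigma$. Then $X_t$ is a planar trivalent tree on which $\Gamma$ acts freely. All these trees have the same set of ends, the boundary $\Omega$ of $\Gamma$. The plane gives $\Omega$ a cyclic order, which is independent of $t$ and preserved by $\Gamma$.

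Deleting an edge splits $X_t$ into two \emph{half-spaces}. We compare half-spaces, including those from different times, by comparing their sets of ends. Each such set is an interval of $\Omega$ with a first and a last point, reached by always turning right or always turning left. The three half-spaces that point away from a vertex are its \emph{branches}, and they partition $\Omega$.

Two standard facts will be used.
\begin{enumerate}
\item[(A)] An element $\gamma\ne1$ translates a line in $X_t$, its \emph{axis}, from an end $\gamma^-$ towards an end $\gamma^+$. These ends do not depend on $t$. One period of the axis contains exactly $i(\gamma,e)$ edges dual to the arc $e\in T_t$. Any path from a vertex $x$ to $\gamma x$ contains at least that many.
\item[(B)] An edge of $X_t$ that is not dual to the flipped arc \emph{persists}: it is also an edge of $X_{t+1}$, with the same two half-spaces. No two edges dual to the flipped arc share a vertex, because that arc borders two distinct triangles. Hence every path with at least two edges contains an edge that persists.
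\end{enumerate}

Consider a sequence $u=(u_0,\dots,u_M)$ in which $u_t$ is a vertex or an end of $X_t$. We call it \emph{consistent} if, for half-spaces $A$ of time $s$ and $A'$ of time $t$,
\[
u_s\in A\ \text{ and }\ A\subseteq A'\quad\Longrightarrow\quad u_t\in A'.
\]
We may then write $u\in A$ without naming a time. This way of describing a point by half-spaces comes from Sageev's cube complexes~\cite{Sageev}, and for two trees it is closely related to Guirardel's core~\cite{Guirardel}.

A fixed end is a consistent sequence. The \emph{median} of three points of a tree is the centre of the tripod that they span, and it lies in a half-space exactly when at least two of the points do. It follows that the median of three consistent sequences, taken at each time, is consistent.

We number the vertices of an axis by consecutive integers increasing towards $\gamma^+$, and identify each vertex with its number.

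\begin{lemma}
\label{lem:order}
Let $x$ and $y$ be consistent sequences of vertices on the axis of $\gamma$, with $|x_t-y_t|\ge2$ for all $t$. Then $x_t-y_t$ has the same sign for all $t$.
\end{lemma}

\begin{proof}
Suppose $x_t<y_t$. By (B) some edge between them persists. One of its half-spaces contains $\gamma^-$ and $x$, and the other contains $\gamma^+$ and $y$. This remains true at time $t+1$, so $x_{t+1}<y_{t+1}$. The case $x_t>y_t$ is symmetric.
\end{proof}

\subsection{What the tools will give}

The first theorem replaces the whole sequence of triangulations by one graph. The graph does not depend on the weights.

\begin{theorem}
\label{thm:graph}
In time polynomial in $n$ and $m$ one can construct a directed graph $\G$ with $O(n+m)$ vertices and $O((n+m)^2m^3)$ edges. Each edge carries an element of $\Gamma$, in compressed form, and a count $N(t,e)\ge0$ for every time $t$ and arc $e\in T_t$. If elements are multiplied and counts are added along walks, then:
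\begin{enumerate}
\item[(i)] every closed walk with product $\gamma$ has $N(t,e)\ge i(\gamma,e)$ for all $t$ and $e$;
\item[(ii)] every $\gamma\ne1$ is conjugate to the product of a closed walk with $N(t,e)=i(\gamma,e)$ for all $t$ and $e$.
\end{enumerate}
\end{theorem}

The second theorem is the detection result. In it, `polynomial' means polynomial in $n$, $m$ and the number of binary digits in the weights. Loops are returned through their intersection numbers with $T$.

\begin{theorem}
\label{thm:main}
The following loops can be computed exactly.
\begin{enumerate}
\item[(a)] An essential loop of least cost, in polynomial time.
\item[(b)] Given disjoint sets of floats $I$ and $O$ with $|I|\ge2$ and $|O|\ge1$, a loop of least cost enclosing all of $I$ and none of $O$, in time $2^{|I|+|O|}$ times a polynomial.
\item[(c)] A loop minimizing $W(c)/\min(k,n-k)$, where $k\in\{1,\dots,n-1\}$ is the number of floats it encloses, in polynomial time.
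\end{enumerate}
In (a) and (b) one may also impose a bound $L(c)\le L_0$ on the initial length, at the price of a further factor polynomial in $L_0$. If no loop qualifies, this is reported.
\end{theorem}

The length formula in~\cite{AT} shows that every loop tried by the direct method has $L\le6n$. Taking $L_0=6n$ therefore optimizes, in polynomial time, over a class that contains all of them. Part (c) is a topological version of Froyland's dynamic isoperimetric problem~\cite{Froyland}, with the number of floats in place of area.

\section{Search for non-growing loops: Marker method}
\label{sec:marker}

We prove Theorem~\ref{thm:graph} in four steps:
\begin{enumerate}
\item We attach a marker to each triangle, and show how to find markers that lie on a given path at all times.
\item We define when two markers are neighbours, and show that consecutive markers on an axis always are.
\item We join neighbours to form $\G$.
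\item We carry out the construction with compressed words.
\end{enumerate}
When only two triangulations are compared they define a flat surface, and the first two steps resemble the decomposition of a flat geodesic into rectangles free of singularities~\cite{MT}. With many triangulations there is no single flat structure, and fact (B) takes its place.

\subsection{Step 1: Place the markers}

Let $\Delta$ be a vertex of $X_s$. Let $A_1,A_2,A_3$ be its branches in cyclic order, and $a_1,a_2,a_3$ their first points. The \emph{marker} of $\Delta$ is the consistent sequence
\[
z(\Delta)_t=\med_t(a_1,a_2,a_3),\qquad 0\le t\le M,
\]
where $\med_t$ is the median in $X_t$. In particular $z(\Delta)_s=\Delta$. The construction commutes with $\Gamma$. A triangle untouched by a flip keeps its branches, and so keeps its marker. There are thus at most $2n-2+2M$ orbits of markers.

Let $u$ and $v$ be two markers, or the two ends of an axis. Call a half-space \emph{lateral} if it contains neither of them. Call it \emph{maximal} if, in addition, no lateral half-space of any time properly contains it.

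Every end $\xi$ other than $u$ and $v$ lies in a maximal lateral half-space which, for some $s$, is a branch at a vertex of the path $[u_s,v_s]$. Indeed, at each time $t$ the largest lateral half-space containing $\xi$ is the branch through which $\xi$ leaves $[u_t,v_t]$. Among these $M+1$ branches, take one that is not properly contained in another.

\begin{lemma}
\label{lem:insert}
Suppose that a maximal lateral half-space $A$ is a branch at an interior vertex $\Delta$ of $[u_s,v_s]$. Then $z(\Delta)_t$ lies on $[u_t,v_t]$ for every $t$.
\end{lemma}

\begin{proof}
Otherwise some lateral half-space $A'$ contains $z(\Delta)$, and hence contains two of $a_1,a_2,a_3$. Being an interval, $A'$ then contains a whole branch $A_k$ together with the first point of the next branch. If $A_k=A$, this contradicts maximality. The other two branches contain $u$ and $v$ respectively. So if $A_k\ne A$, consistency puts $u$ or $v$ in $A'$, which is also impossible.
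\end{proof}

Taking $u=\gamma^-$ and $v=\gamma^+$, we conclude that for every $\gamma\ne1$ some marker lies on the axis of $\gamma$ at all times.

\subsection{Step 2: Decide which markers are neighbours}

For a marker $u$, let $P(u)\subset\Omega$ consist of the first and last points of the three branches at $u_t$, collected over all $t$. Then $|P(u)|\le6(M+1)$. The \emph{junctions} of $u$ at time $t$ are the medians in $X_t$ of triples of distinct points of $P(u)$. They are the trivalent vertices of the subtree spanned by $P(u)$, so there are fewer than $6(M+1)$ of them.

The vertex $u_t$ is a junction. So is $\med_t(u_t,p,q)$ for any distinct $p,q\in P(u)$, since it equals $\med_t(\xi,p,q)$ for a point $\xi\in P(u)$ in a branch at $u_t$ that contains neither $p$ nor $q$.

Two markers are \emph{neighbours} if, at some time, a junction of one is equal or adjacent to a junction of the other. One such time is enough. At other times the markers may be exponentially far apart. The next lemma is the central step.

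\begin{lemma}
\label{lem:nbr}
Let $\gamma\ne1$ be non-peripheral. Let $u$ and $v$ be markers on its axis with $u_t\le v_t$ for all $t$. Suppose that no other marker lies on $[u_t,v_t]$ for all $t$. Then $u$ and $v$ are neighbours.
\end{lemma}

\begin{proof}
Suppose not. Then at every time each junction of $u$ is at distance at least $2$ from each junction of $v$. In particular $v_t-u_t\ge2$.

The ends other than $\gamma^\pm$ form a left side $\Omega_L$ and a right side $\Omega_R$. Order each side from $\gamma^-$ to $\gamma^+$. Let $\pi_t(\xi)$ be the vertex at which the end $\xi$ leaves the axis in $X_t$. The function $\pi_t$ is nondecreasing on each side. Each vertex of the axis has one branch off the axis, lying either on the left or on the right. Both kinds occur in every period, since an axis that always turns the same way circles a puncture.

\smallskip\noindent\emph{A covering of $\Omega$.} Put
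\[
B_t=\{\gamma^-\}\cup\{\xi:\pi_t(\xi)\le u_t\},\qquad
C_t=\{\gamma^+\}\cup\{\xi:\pi_t(\xi)\ge v_t\},
\]
and let $B=\bigcup_tB_t$ and $C=\bigcup_tC_t$. By Step 1, any end lies in a maximal lateral half-space for $u,v$, which is a branch at a vertex of some $[u_s,v_s]$. That vertex cannot be interior, for Lemma~\ref{lem:insert} would then give a third marker between $u$ and $v$. So it is $u_s$ or $v_s$, and the branch lies in $B_s$ or $C_s$. Therefore
\begin{equation}
\Omega=B\cup C.
\label{eq:cover}
\end{equation}

\smallskip\noindent\emph{Four ends.} The interval $B_t$ is the union of two branches at $u_t$, and its complement is the third. Hence the last point of $B_t$ on each side has an immediate successor on that side, and both points belong to $P(u)$. Likewise the first point of $C_t$ on each side, and its immediate predecessor, belong to $P(v)$.

Let $p$ be the last point of $B\cap\Omega_L$ and $q$ the last point of $B\cap\Omega_R$. Both are in $P(u)$. Choose times $s$ and $r$ with $p\in B_s$ and $q\in B_r$.

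By~\eqref{eq:cover}, the first point of $C\cap\Omega_L$ is either at most $p$ or is the successor of $p$. In the first case call this point $p'$. In the second case, which we call exceptional, both $p$ and its successor lie in $P(u)\cap P(v)$, and we set $p'=p$. Define $q'$ on the right side in the same way.

If both sides were exceptional, $P(u)$ and $P(v)$ would share four points. Then $u$ and $v$ would share a junction, contrary to our assumption. Thus
\[
p',q'\in P(v),\qquad p'\le p,\qquad q'\le q,
\]
and at least one of $p'$ and $q'$ lies in $C$.

\smallskip\noindent\emph{Two junctions.} Define the consistent sequences
\[
x_t=\med_t(u_t,p,q),\qquad y_t=\med_t(v_t,p',q').
\]
At each time $x_t$ is a junction of $u$ and $y_t$ is a junction of $v$. Since $p$ and $q$ are on opposite sides, $x_t$ lies on the axis, and is the middle one of the three numbers $u_t,\pi_t(p),\pi_t(q)$. Similarly $y_t$ is the middle one of $v_t,\pi_t(p'),\pi_t(q')$.

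At a time $t$ when $p'$ or $q'$ lies in $C_t$, we have $y_t\ge v_t>u_t$. By Lemma~\ref{lem:order},
\begin{equation}
u_t<y_t\quad\text{for all }t.
\label{eq:uy}
\end{equation}
At time $s$ we have $\pi_s(p)\le u_s$, so $x_s\le u_s<y_s$. A second use of Lemma~\ref{lem:order} gives $y_t\ge x_t+2$ for all $t$. Consequently
\[
\max\{\pi_t(p'),\pi_t(q')\}\ \ge\ y_t\ \ge\ x_t+2\ \ge\ \min\{\pi_t(p),\pi_t(q)\}+2 .
\]
Because $\pi_t(p')\le\pi_t(p)$ and $\pi_t(q')\le\pi_t(q)$, at every time one of the following holds:
\[
\text{(I)}\ \ \pi_t(q')\ge\pi_t(p)+2,\qquad\qquad
\text{(II)}\ \ \pi_t(p')\ge\pi_t(q)+2 .
\]
They exclude each other, since (II) implies $\pi_t(p)>\pi_t(q')$.

\smallskip\noindent\emph{The contradiction.} Suppose (I) holds at time $t<M$. By (B), some edge of the axis between $\pi_t(p)$ and $\pi_t(q')$ persists. It separates $\gamma^-$ and $p$ from $\gamma^+$ and $q'$, so $\pi_{t+1}(p)<\pi_{t+1}(q')$. This rules out (II) at time $t+1$, so (I) holds again. By symmetry (II) also propagates. The same alternative therefore holds at all times.

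At time $s$, however, \eqref{eq:uy} gives
\[
\pi_s(p')\le\pi_s(p)\le u_s<y_s\le\max\{\pi_s(p'),\pi_s(q')\}.
\]
Hence $\pi_s(q')>\pi_s(p)$, and (I) holds. At time $r$ the same argument, with the sides exchanged, shows that (II) holds. This is a contradiction.
\end{proof}

\subsection{Step 3: Assemble the graph}

Choose one lift of each triangle that occurs in the sequence, and take the markers of these lifts as vertices of $\G$. Two of them may lie in the same orbit, which does no harm. For vertices $u,v$ and $g\in\Gamma$, draw an edge from $u$ to $v$ labelled $g$ whenever $u$ and $gv$ are neighbours. Its count $N(t,e)$ is the number of edges dual to $e$ on the path $[u_t,gv_t]$.

To cover peripheral classes, add one vertex for each of the $n+1$ punctures. Give it two edges to itself, labelled by a simple curve $\delta$ around that puncture and by $\delta^{-1}$, with counts $i(\delta,e)$. Since $i(\delta^k,e)=|k|\,i(\delta,e)$, property (i) holds for walks at these vertices and (ii) holds for peripheral classes.

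Fix $u$, $v$, a time $t$, a junction $x$ of $u$ and a junction $y$ of $v$. As $\Gamma$ acts freely, at most four elements $g$ bring $gy$ within distance one of $x$. The number of edges between markers is therefore at most
\[
4\,(2n-2+2M)^2\,(M+1)\,(6M+6)^2=O\bigl((n+m)^2m^3\bigr).
\]

A closed walk at a marker $u$ with product $\gamma$ lifts to a chain of markers from $u$ to $\gamma u$. In each tree this gives a path from $u_t$ to $\gamma u_t$ whose edges are counted by $N$. Property (i) follows from (A).

For (ii), let $\gamma\ne1$ be non-peripheral. Step 1 gives a marker $u$ on its axis. Consider chains of distinct markers on the axis,
\[
u=u^0,\ u^1,\ \dots,\ u^k=\gamma u,\qquad u^j_t\le u^{j+1}_t\ \text{ for all }j,t.
\]
The pair $u,\gamma u$ is such a chain. The integer $\sum_tu^j_t$ increases strictly with $j$, so there is a longest chain. No marker can be inserted into it, and by Lemma~\ref{lem:nbr} its consecutive members are neighbours. Being neighbours is invariant under $\Gamma$, so the chain projects to a closed walk in $\G$ whose product is conjugate to $\gamma$. In every tree the chain traverses one period of the axis without backtracking. By (A) its counts are exactly $i(\gamma,e)$, which proves (ii).

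\subsection{Step 4: Compute with compressed words}

The paths above can be exponentially long, so we store them as \emph{straight-line programs}. These are lists of rules, each defining a word as a letter or as the concatenation of two earlier words. Products, inverses, powers with binary exponents and letter counts are elementary to compute in this form.

We need two further results, due to Lohrey~\cite{Lohrey} and to Hagenah, and both proved in~\cite{Schleimer}. From a program for a word over an alphabet with formal inverses, one can compute in polynomial time a program for its free reduction. One can also compute in polynomial time a program for its prefix of any length given in binary. We represent our objects as follows.

\emph{Vertices.} A vertex of $X_t$ is stored as a reduced edge path in $G_t$ from a base vertex. Free reduction gives the path between any two vertices, and so their distance $d$ and the counts of each kind of edge. The median of vertices $a,b,c$ is the point of $[a,b]$ at distance $\frac12(d(a,b)+d(a,c)-d(b,c))$ from $a$, and is found by taking a prefix.

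\emph{Group elements.} An element of $\Gamma$ is stored as a closed path in some $G_t$, and acts on vertices by concatenation. A flip contracts one edge of $G_t$ and expands another, and we carry the base vertex along. To rewrite a closed path at time $t\pm1$, substitute for each edge a path of at most three edges, and conjugate by at most one edge. This adds $O(n)$ rules. Rewriting at any other time thus adds $O(nM)$ rules, after which we reduce once. The winding number about a float is the signed count, at time $0$, of the edge dual to a ray from that float to $\infty$.

\emph{Ends.} The first or last point of a branch is reached by always turning the same way. In $G_t$ such a ray repeats a closed path $f$ around a puncture, of length at most $6n-6$. The point is therefore the attracting end $g^+$ of $g=afa^{-1}$, where $a$ is the path to the start of the ray. We store it as $g$.

To compare such ends in $X_t$, let $D$ bound the reduced lengths of their elements at time $t$. The ray from the base vertex to $g^+$ is eventually periodic, with preperiod and period at most $D$. Two periodic sequences that agree for the sum of their periods are equal~\cite{FineWilf}, so distinct rays separate within $3D$ steps. We may therefore replace each ray by its first $3D+1$ edges, which form a prefix of the reduced word for $g^{3D+1}$. This decides equality of ends and gives the median of any three distinct ones.

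\smallskip
The construction now has five stages. We compute the markers at all times, then the sets $P(u)$, and then the junctions. Next, for junctions $x$ of $u$ and $y$ of $v$ at time $t$, we examine each vertex $x'$ equal or adjacent to $x$. If the paths to $x'$ and to $y$ end at the same vertex of $G_t$, the first followed by the reverse of the second is the label $g$ of an edge. Finally we compute the counts of each edge at all times.

Each stage performs polynomially many computations on the output of earlier stages, and each computation is a bounded number of the polynomial-time operations just described. As the number of stages is fixed, the total time is polynomial. This completes the proof of Theorem~\ref{thm:graph}.

\section{Finding optimal loops and invariant sets}
\label{sec:find}

Give each edge of $\G$ a cost by inserting its counts in~\eqref{eq:cost}, and a \emph{size} $\sum_{e\in T_0}N(0,e)$. We compare walks by cost, and break ties by size.

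A walk may represent a curve that crosses itself. To pass to loops, perturb the taut representative so that it has only transverse double points, away from the arcs, and the same number of crossings with each arc. Each double point can be smoothed in two ways, and neither changes the crossings with the arcs. One of the two always keeps the curve connected. Choosing it each time gives a single simple curve with the same winding numbers modulo $2$. Choosing instead the smoothings that respect orientation gives disjoint simple curves whose winding numbers add up to the original ones. These smoothings are needed only in the proofs.

\subsection{Loops with prescribed floats}

Call a closed walk \emph{admissible} if its winding number is odd about each float of $I$ and even about each float of $O$. As in the homology covers of~\cite{ENcover}, attach a vector of $|I|+|O|$ parities to each vertex of $\G$. A shortest-path computation from each vertex then finds a best admissible walk, in the time stated in Theorem~\ref{thm:main}(b).

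Let $N$ be the counts of this walk. The connected smoothing of its curve is a loop $c$ that encloses all of $I$ and none of $O$. By Theorem~\ref{thm:graph}(i),
\begin{equation}
i(c,e)\le N(t,e)\qquad\text{for all }t\text{ and }e\in T_t.
\label{eq:dom}
\end{equation}
By Theorem~\ref{thm:graph}(ii), every competing loop has an admissible walk of the same cost. Hence $c$ is optimal.

The loop $c$ also has its own admissible walk, with counts $i(c,e)$. If~\eqref{eq:dom} were strict for an arc at time $0$, that walk would have no greater cost and smaller size, which is impossible. So the numbers $N(0,e)$ are exactly the intersection numbers of $c$ with $T$, and we output them. This proves (b).

A loop is essential exactly when it encloses some two floats and omits a third. Running over the $O(n^3)$ choices with $|I|=2$ and $|O|=1$ proves (a).

To impose $L(c)\le L_0$, also record at each vertex the accumulated initial length $\sum_kN(0,h_k)$, and admit only walks for which it is at most $L_0$. This multiplies the number of states by $L_0+1$. By~\eqref{eq:dom} the loop $c$ obeys the bound, and the rest of the argument is unchanged.

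\subsection{The best isoperimetric ratio}

The cheapest loop may enclose only two floats that happen to travel together. Dividing by the number of floats favours larger regions. We adapt the approach of Park and Phillips~\cite{PP}, which tracks enclosed weight along a walk.

Let $\phi(\gamma)\in\mathbb{Z}/n$ be the sum of the winding numbers about all floats, and let $\|\phi\|$ be its distance from $0$ in the cycle $\mathbb{Z}/n$. A simple curve enclosing $k$ floats has $\|\phi\|=\min(k,n-k)$. Let $\rho>0$ be the least ratio in Theorem~\ref{thm:main}(c). It is attained, because costs are positive integers and the denominators are bounded.

For each $k=1,\dots,\lfloor n/2\rfloor$, find a best closed walk with $\phi=k$ by attaching a residue to each vertex. Let $W_k$ be its cost. The oriented smoothing of its curve gives simple curves $c_1,\dots,c_l$ with $\sum_j\phi(c_j)=k$, and
\begin{equation}
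W_k\ \ge\ \sum_jW(c_j)\ \ge\ \rho\sum_j\|\phi(c_j)\|\ \ge\ \rho k .
\label{eq:iso}
\end{equation}
An optimal loop, suitably oriented, gives equality for some $k$ by Theorem~\ref{thm:graph}(ii). Hence $\rho=\min_kW_k/k$.

Take the least $k$ attaining this minimum. Equality holds throughout~\eqref{eq:iso}, so some $c_j$ is an optimal loop with $0<\|\phi(c_j)\|\le k$. The choice of $k$ forces $\|\phi(c_j)\|=k$. Suitably oriented, $c_j$ has a walk with $\phi=k$ whose counts are at most those of the walk we found. The tie-breaking rule again shows that the counts agree at time $0$, so we can output $c_j$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{A catalogue of non-growing loops}

For each pair of floats $a,b$ and each third float $d$, compute a cheapest loop that encloses $a$ and $b$ but not $d$. We call this list of $O(n^3)$ loops the \emph{catalogue}. It is computed once, in polynomial time, and serves for every threshold. Two sets of floats \emph{overlap} if they meet and neither contains the other.

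\begin{corollary}
\label{cor:cat}
Fix any $K$, and call an essential loop non-growing if its cost is at most $K$.
\begin{enumerate}
\item[(a)] Two floats are separated by some non-growing loop if and only if they are separated by a non-growing loop in the catalogue.
\item[(b)] A set of floats overlaps the set enclosed by some non-growing loop if and only if it overlaps the set enclosed by a non-growing loop in the catalogue.
\item[(c)] If the non-growing loops are pairwise disjoint, every one of them is in the catalogue.
\end{enumerate}
\end{corollary}

\begin{proof}
Let a non-growing loop enclose the set $S$. For distinct $a,b\in S$ and $d\notin S$, the catalogue entry for $a,b,d$ has cost at most $K$. For (a), let $a$ and $d$ be the separated floats, and $b$ any other float of $S$. For (b), if $Z$ overlaps $S$, take $a\in S\cap Z$, $b\in S\setminus Z$ and $d\in Z\setminus S$. The converse implications are trivial.

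For (c), the enclosed sets form a family in which any two members are nested or disjoint. Different loops enclose different sets, since disjoint loops around the same floats bound an unpunctured annulus. The maximal members properly inside $S$, together with the remaining single floats, split $S$ into at least two parts. Take $a$ and $b$ from different parts. Take $d\notin S$ from the smallest member properly containing $S$, or anywhere outside $S$ if there is no such member. Then $S$ is the only member containing $a$ and $b$ but not $d$. Its loop must be the catalogue entry.
\end{proof}

Part (a) gives a partition of the floats that accounts for every non-growing loop, and so is a certified counterpart of the invariant puncture sets of~\cite{AT}. Part (c) covers the situation that motivates that paper, in which the boundaries of the regions stay short and the other loops grow. In that situation the boundaries themselves are recovered, whatever their initial shapes. If the catalogue has no entry of cost at most $K$, then no essential loop has such a cost.

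\section{Conclusions}
\label{sec:con}

We have shown that the least-stretched loops of a braid can be found exactly, in time polynomial in both the number of trajectories and the number of crossings. The reason is that a taut curve can be cut at markers into pieces, each determined by two junctions that meet or are adjacent at some instant. There are only polynomially many such pieces, although they may be exponentially long.

Several limitations remain. The bound on the size of $\G$ is far too large for records with millions of crossings, and we do not know how much of the graph is needed in practice. The cost must be a nonnegative sum of lengths. Thus the ratio of final to initial length is not optimized exactly, and the largest length over time is optimized only within a factor $m+1$, by taking equal weights. When non-growing loops cross each other, Corollary~\ref{cor:cat} describes how they divide the floats but need not list them all. Finally, the guarantee concerns the braid that was measured. It cannot compensate for a missed crossing, or reveal a region that holds fewer than two floats.

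The proof of Theorem~\ref{thm:graph} uses only a sequence of flips on an oriented punctured surface. It therefore applies to periodic domains, and to triangulations that follow the floats directly. Each arc may also be given its own weight at each time, which offers a way to bring physical distances into the topological search.

\appendix
\section*{Appendix: Glossary}

\begin{description}
\item[axis] the line in $X_t$ translated by an element of $\Gamma$. It records the triangles that the taut curve crosses at time $t$.
\item[branch] one of the three half-spaces pointing away from a vertex.
\item[catalogue] a cheapest loop for each choice of two floats inside and one outside.
\item[consistent sequence] a position in each tree that respects inclusions between half-spaces, including those of different times.
\item[cost] the weighted sum~\eqref{eq:cost} of the lengths of a loop.
\item[half-space] one side of an edge of $X_t$, identified with an interval of ends.
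\item[junction] a median of three distinct points of $P(u)$, for a marker $u$.
\item[lateral half-space] a half-space containing neither of two given markers or ends.
\item[marker] the sequence of medians of the first points of the three branches at a vertex.
\item[neighbours] two markers that have equal or adjacent junctions at some time.
\end{description}

\end{document}
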